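\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Perfect Sampling for Loss Networks at and beyond Critical Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a perfect sampling algorithm for loss networks with renewal arrivals, non-exponential service times and any fixed set of routes. With arrival rates of order $s$, its expected cost throughout the Halfin--Whitt regime is $O(s\log s)$ for light-tailed service times, $s^{1+o(1)}$ for log-normal ones, and $O(s^{q/(q-1)})$ under a moment of order $q>2$. These match the known bounds for the infinite server queue, whereas the previous bound for networks was $\exp(s^{o(1)})$. The service density must be eventually convex. If the offered load exceeds the capacities by $b\sqrt s$, the cost grows by a factor $\exp(O(b^2))$. We show that no choice of coupling improves the order of this exponent: a network with three stations, fixed routing and a single non-Poisson stream is bistable, and takes time $\exp(\Omega(b^2))$ to forget its initial state.
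\end{abstract}

\section{Introduction}

We show that a critically loaded non-Markovian loss network can be sampled exactly at the cost known for the infinite server system with the same input. We also determine how far into overload coupling methods remain efficient. For arrival rates of order $s$, polynomial time is achievable for every network up to an excess load of order $\sqrt{s\log s}$, and for some networks no further.

A perfect sampling algorithm stops in finite time and returns a draw whose law is exactly the steady-state law of a given process. The main tools are Coupling From The Past (CFTP), due to Propp and Wilson \cite{PW}, and its dominated version \cite{KM}. Loss networks are a natural target. With Poisson arrivals their steady state has a product form \cite{Kelly,ZZ}, but with renewal arrivals no general formula is available. They are also a hard target, because they are not monotone: accepting one customer can block several others, whose absence lets in still more.

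Blanchet and Dong \cite{BD} gave the first perfect sampler for these networks. They simulate the stationary infinite server system backwards in time. One state of that system costs $O(s^{q/(q-1)})$ if the service times have a moment of order $q>2$, and $O(s\log s)$ if they have an exponential moment. They then search for a period in which it stays within the capacities until its whole population has been replaced. This is fast when every station is strictly underloaded. In the Halfin--Whitt, or Quality-and-Efficiency-Driven (QED), regime their bound is $\exp(s^{o(1)})$, and it requires all service moments and a spare capacity that is a large multiple of $\sqrt s$. We show in Proposition~\ref{prop:old} that their stopping rule really can take superpolynomial time.

Other work on loss models treats Poisson input at low density \cite{FFG} or finite Markov chains \cite{BGP}. Later perfect samplers for non-Markovian queues concern systems with waiting room \cite{CK,BDP,BC}. We know of no earlier polynomial bound for general non-Markovian loss networks at critical load.

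Our approach changes the coupling. At critical load the network differs from the infinite server system by about $\sqrt s$ lost customers. We do not wait for these customers to leave. We hand their departure times to customers who arrive later, and we hide the change in the ordinary $\sqrt s$ fluctuations of the input by a Metropolis--Hastings step. With probability bounded away from zero, this makes the network equal to the infinite server system for all dominated initial states at once.

Our contributions are the following.
\begin{itemize}
\item[1)] A perfect sampler for loss networks whose cost in the QED regime matches the infinite server bounds of \cite{BD}. The spare capacities may have either sign, and an overload of $b\sqrt s$ costs a factor $\exp(O(b^2))$. (See Theorem~\ref{th:up} and Corollary~\ref{cor}.)
\item[2)] A matching lower bound $\exp(\Omega(b^2))$ on the coalescence time of every coupling, for an explicit network. In particular, an uncontrolled network with fixed routing can be metastable under an arbitrarily small proportional overload. (See Theorem~\ref{th:low}.)
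\end{itemize}

Several ingredients have precedents. Metropolis--Hastings moves that add or delete points are due to Geyer and M\o ller \cite{GM}. Accept--reject steps that provoke coalescence appear in Breyer and Roberts \cite{BR}. We take from Cornish et al.\ \cite{Cor} the use of Poisson thinning to simulate a factorized acceptance probability. Bistability of loss networks is known under alternative routing \cite{GHK,OT} and with moving customers \cite{AFRT}; with fixed routing and Poisson arrivals the steady state concentrates at a single point \cite{Kelly}. Our example is analogous to the three-link examples of multiple equilibria that Tang, Wang, Low and Chiang \cite{TWLC} found in a deterministic model of congestion control.

Section~\ref{sec:main} describes the model, the strategy and the results. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:per} proves the two theorems. Two auxiliary proofs are in the Appendix.

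\section{Basic strategy and main results}\label{sec:main}

\subsection{Description of the network}

There are $J$ stations and $L$ routes. Station $j$ has $C_j$ servers. A route is a nonempty set of stations, and every station lies on some route. A customer of route $l$ holds one server at each station $j\in l$ for its whole service time, and is lost if one of these stations is full when it arrives. Departures are processed before simultaneous arrivals.

The customers of route $l$ arrive as a stationary renewal process with interarrival times distributed as $X^{(l)}/s$, where $s$ is the scale of the system. Their service times are i.i.d.\ copies of $V^{(l)}$. All these inputs are independent. Let $G_l$ and $F_l$ be the distribution functions of $X^{(l)}$ and $V^{(l)}$, and put $\bar F_l=1-F_l$, $\lambda_l=1/EX^{(l)}$ and $\rho_l=\lambda_lEV^{(l)}$. We drop the index $l$ when discussing one route.

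\begin{assumption}\label{ass:1}
On each route, $X$ and $V$ are strictly positive, $0<\mathrm{Var}\,X<\infty$, and $EV^q<\infty$ for some $q>2$. On some half-line $(y_0,\infty)$, the law of $V$ has a convex density $f$.
\end{assumption}

Nothing is assumed about $F$ on $(0,y_0]$. The last condition holds for all bounded laws, for gamma, Weibull, log-normal and Pareto laws, and for finite mixtures of these. A convex integrable density on a half-line is nonincreasing. We choose the unit of time so that each route is either \emph{bounded}, with $F(1)=1$, or \emph{unbounded}, with $f$ positive and convex on $(1/2,\infty)$.

The state consists, for each route, of the time since the last arrival and the multiset of remaining service times. A \emph{steady state} is an invariant law under which the times since the last arrivals are independent and have their equilibrium laws. We measure overload by a number $b\ge0$ such that
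\begin{equation}\label{eq:cap}
C_j\ \ge\ s\sum_{l\ni j}\rho_l-b\sqrt s\qquad\text{for all }j.
\end{equation}
Bounded $b$ covers the QED regime, the underloaded regime, and networks with stations of both kinds.

The infinite server system receives the same input and accepts everyone. Let $Q_l(t)$ be its number of route $l$ customers, and let $U_j(t)=\sum_{l\ni j}Q_l(t)$. A \emph{configuration} lists, for each route, the multiset of departure times of the customers present. We write $W(t)$ for the infinite server configuration, and $x\subset W(t)$ for inclusion route by route.

\begin{assumption}\label{ass:2}
The means of $X$ and $V$ are known, and $G$, $F$ and $f$ can be evaluated. We can sample $X$ and $V$ conditioned on an interval, and we can sample their equilibrium laws.
\end{assumption}

Each of these actions counts as one operation. So does an arithmetic step, a uniform draw, or an update of a sorted list. (In a comparison model, the last of these adds a logarithmic factor.) The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on the routes, the laws $G_l,F_l$ and $q$, and $K_p$ may also depend on $p$.

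\subsection{Coalescence by waiting}

The algorithm of \cite{BD} looks for a time $t<0$ such that $U_j\le C_j$ for all $j$ from time $t$ until everyone in $W(t)$ has left, this happening before time $0$. Let $-T_{\rm wait}$ be the supremum of such times. At critical load, each unit of time spent within the capacities has a fixed price in probability. This has the following consequence, proved in Appendix~\ref{app:old}.

\begin{proposition}\label{prop:old}
Consider one station with Poisson arrivals of rate $s$, standard normal $\log V$, and $C\le sEV+\beta\sqrt s$ for a fixed $\beta$. Then $ET_{\rm wait}$ grows faster than every power of $s$.
\end{proposition}

\subsection{Basic strategy and main results near critical load}

We cut time into blocks of integer length $T$, where
\begin{equation}\label{eq:T}
6\le T\le s,\qquad \sum_{l}\lambda_l\,sT\,E\big[(V^{(l)}/T)^q;\,V^{(l)}>T\big]\le\frac1{32}.
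\end{equation}
Thus a typical block contains no service time longer than the block. We ask the infinite server system to stay within the capacities only during the last five time units of a block.

Among the customers who arrive in this final stretch we single out a \emph{pool} of order $s$ customers. Each of them outlasts the block with probability $1/2$. Suppose that a customer was lost earlier in the block and would have outlasted it. We propose to give its departure time to a pool customer who would otherwise leave before the block ends. If the proposal is accepted for all such lost customers, the network ends the block in the infinite server configuration.

Each transfer changes the likelihood of the pool by a factor $1+O(s^{-1/2})$, and there are about $\sqrt s$ transfers. So the proposal should be accepted with probability of order one. The difficulty is that the initial state is unknown, and so is the set of lost customers. We must certify acceptance for all possibilities at once, and do so in time linear in the input.

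\begin{theorem}\label{th:up}
Under Assumptions~\ref{ass:1} and~\ref{ass:2} there are positive constants $K,c_*,s_0$ with the following property. Let $s\ge s_0$ and $0\le b\le c_*\sqrt s$, and let \eqref{eq:cap} and \eqref{eq:T} hold. Then the network has a unique steady state, and Algorithm~II returns an exact sample from it. The expected number of blocks examined is at most $Ke^{Kb^2}$, and the expected number of operations is at most
\[
K\,sT\,e^{Kb^2}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For bounded $b$, the expected cost is
\begin{itemize}
\item[(1)] $O(s^{q/(q-1)})$, and hence $O(s^{1+\delta})$ for any $\delta>0$ if the service times have all moments;
\item[(2)] $O(s\log s)$ if the service times have an exponential moment;
\item[(3)] $O(s)$ if the service times are bounded.
\end{itemize}
For $b=O(\sqrt{\log s})$ the expected cost is polynomial in $s$.
\end{corollary}

Indeed, for large $s$ condition \eqref{eq:T} holds in the three cases with $T=\lceil s^{1/(q-1)}\rceil$, $T=\lceil K\log s\rceil$ and $T=6$. Writing down the output already takes order $s$ operations.

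\begin{remark}
The proof uses only two facts about admission. Decisions depend on the route of the arrival and the numbers of customers present. A customer is refused only if some station $j$ on its route holds at least $C_j$ customers. So Theorem~\ref{th:up} also covers trunk reservation, with $C_j$ the lowest threshold at station $j$.
\end{remark}

\begin{remark}
The convexity in Assumption~\ref{ass:1} is not needed in \cite{BD}. As there, the set of routes is fixed; we do not control the dependence of $K$ on $L$. The algorithm itself does not use $K$, $c_*$ or $b$.
\end{remark}

\subsection{Main result in overload}

\begin{theorem}\label{th:low}
There is a network with three stations, five routes and exponential service times, in which four streams are Poisson and the fifth has hyperexponential interarrival times, and there are constants $c,b_0>0$, with the following property. Whenever $b_0\le b\le c\sqrt s$, there are capacities satisfying \eqref{eq:cap} and two feasible initial configurations $x,x'\subset W(0)$, selected using only the past, such that the laws of the occupancy vectors at time $t$ of the networks started from $x$ and $x'$ are at total variation distance at least $1/2$ for all $t\le e^{cb^2}$.
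\end{theorem}

Consider any CFTP algorithm that stops only when all feasible states dominated by the infinite server system have coalesced. Whatever coupling it uses, on this network it must go back $e^{cb^2}$ time units with probability at least $1/2$. Within the range $b\le c\sqrt s$, such algorithms can therefore achieve a polynomial coalescence time on all networks satisfying our assumptions if and only if $b=O(\sqrt{\log s})$. For a small fixed proportional overload, the time is exponential in $s$. The lower bound concerns mixing and coupling. It does not exclude other methods, such as solving the balance equations of this particular example.

\section{Detailed simulation algorithms}\label{sec:alg}

\subsection{Simulation of the input}

We need $W(t)$ backwards in time. The following variant of the method of \cite{BD} makes the cost easy to track.

\begin{lemma}\label{lm:input}
After a preliminary computation of expected cost at most $KsT$, the customers can be generated backwards in time at cost $O(1)$ each. Moreover, $W$ is known on $[-t,0]$ as soon as all arrivals in $[-2t,0]$ have been generated.
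\end{lemma}

\begin{proof}
Fix a route, choose $x_0$ with $p=P(X>x_0)\in(0,1)$, and put $\gamma=x_0/(2s)$. Draw the last arrival before $0$ from the equilibrium law. Pair each customer with the interarrival time preceding it. Going backwards, cut the customers into \emph{runs} numbered $m=0,1,\dots$, each ending at the first customer with $X>x_0$. The runs are i.i.d., and the customers of run $m$ arrive before time $-2m\gamma$.

Call run $m$ \emph{bad} if it contains a service time larger than $m\gamma$. These events are independent, with probabilities
\[
\beta_m=\frac{\bar F(m\gamma)}{1-(1-p)F(m\gamma)}\le\frac{\bar F(m\gamma)}p .
\]
A customer of a good run who arrives at time $-a$ leaves by time $-a/2$. So it suffices that the preliminary computation generate all runs up to the last bad one.

Choose $m_0=O(s)$, $m_0\ge1$, with $\beta_m\le1/2$ for $m\ge m_0$. Decide directly which runs $m<m_0$ are bad. For the others, draw a Poisson process of intensity $2\bar F(y)/(p\gamma)$ on $(0,\infty)$, which has total mass $O(s)$. Keep a point $y\in((m-1)\gamma,m\gamma]$ with probability $-p\log(1-\beta_m)/(2\bar F(y))\le1$. Declare run $m$ bad if such a point is kept. This happens with probability $\beta_m$.

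The length of a good run is geometric with ratio $(1-p)F(m\gamma)$. In a bad run, the position of the first large service time has this same law, and the rest of the run is unconditioned. Hence each run can be generated by Assumption~\ref{ass:2}, one customer at a time, and its conditional mean length is at most $2/p$. By \eqref{eq:T}, the mean index of the last bad run is at most
\[
T/\gamma+\sum_{m>T/\gamma}m\beta_m\le KsT+Ks^2E[V^2;V>T]\le KsT.\qedhere
\]
\end{proof}

\subsection{Classification of the customers in a block}\label{sec:types}

We describe the block $(-T,0]$; the others are translates of it. Put $\eta=\min\{(q-2)/10,\,1/4\}$, so that $4\eta<q/2-1$. \emph{Bin} $k$ is the interval $(-k-1,-k]$. Customers arriving in bins $5,\dots,T-1$ are \emph{early}. Customers of bounded routes need no special treatment, so fix an unbounded route. For a customer arriving at time $-a$, let $D=V-a$ be its departure time.

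\medskip\noindent\textbf{Early customers.}
Divide bin $k\ge5$ into $d_k=\lceil k^{3\eta}\rceil$ equal \emph{cells}. Let $-a_0$ be the left end of the cell containing $-a$, so that $k\le a<a_0\le a+1/d_k$. An early customer is \emph{brief} if $V\le1$. Otherwise it is declared \emph{shared} with probability
\[
I(D+a_0>3)\,f(D+a_0)/f(D+a),
\]
and \emph{private} if not.

The shared type has probability $\bar F(3)$, and the private type has probability $p_1=F(3)-F(1)$. Given the types, the departure times of the shared customers of one cell are i.i.d., and they all fall after the end of the cell. We store them in a \emph{list} attached to the cell. Given the type, the law of $D$ restricted to $(0,\infty)$ has density
\begin{equation}\label{eq:kappa}
\kappa(y)=\frac{f(y+a_0)}{\bar F(3)}\quad\text{(shared)},\qquad
\kappa(y)=\frac{f(y+a)-f(y+a_0)}{p_1}\quad\text{(private)}.
\end{equation}
Write $|\kappa|=\int_0^\infty\kappa$, and put
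\[
c_0=\min\{1/2,\ 1-\bar F(5)/\bar F(3)\},\qquad c_1=\max\{1/\bar F(3),\ 1/p_1\}.
\]
Since $p_1\ge2f(3)$, both types satisfy $|\kappa|\le1-c_0$.

The two types deal with our ignorance of who is lost. Lost shared customers will take their departure times from the front of the lists, so these times lie in a small set known in advance. Private customers have so small a density that it will not matter which of them are lost.

\medskip\noindent\textbf{The pool.}
Let $p_2=\min\{F(2),\bar F(3)\}$, and define the probability density
\[
h(y)=f(y+3)/\bar F(3),\qquad y>0.
\]
Consider a customer of bin $2$. If $D>0$, declare it \emph{long} with probability $p_2h(D)/f(D+a)$. If $V\le2$, declare it \emph{short} with probability $p_2/F(2)$. The long and short customers form the pool, whose size we call $n$. Given the pool, its members are independently long or short with probability $1/2$ each. Long members have departure density $h$, and short members leave by time $0$.

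Let $\Pi$ be the set of departure times of the long members. Its law $\nu_n$ is that of a Binomial$(n,1/2)$ number of i.i.d.\ points with density $h$. Give every member a \emph{spare} service time: its own if it is short, and a fresh draw of $V$ conditioned on $V\le2$ if it is long. Order the pool at random, with the long members first. Given the pool, the order is uniform, and the order, the spare times and $\Pi$ are independent.

To \emph{install} a set $\Pi'$ means to give its points, in random order, to the first $|\Pi'|$ members as departure times, and to give the other members their spare times. Installing any $\Pi'$ that has law $\nu_n$ and is independent of the order and the spare times reproduces the correct joint law of the pool's service times.

\subsection{The exchange step}

Suppose we are given $m$ lost customers of the route, none of them brief. Number the shared ones first, and then the private ones in order of increasing bin index. Customer $i$ has bin $k(i)$ and density $\kappa_i$ from \eqref{eq:kappa}. Put $w_i=\kappa_i/h$ and
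\[
R_i(\Pi)=1-|\kappa_i|+\frac1{n-|\Pi|+1}\sum_{y\in\Pi}w_i(y).
\]
A \emph{path} is a sequence $\omega=(\Pi_0;y_1,\dots,y_m)$ with $y_i\in(0,\infty)\cup\{\partial\}$. It defines $\Pi_i=\Pi_{i-1}\cup\{y_i\}$, where the symbol $\partial$ adds nothing. It is \emph{admissible} if $n\ge1$ and $|\Pi_m|\le3n/4$.

We first bound the factors $R_i(\Pi_i)$ by quantities that are cheap to compute. For $k\ge5$, finite sets $\Pi,Y$ and an integer $g\ge0$, define
\begin{gather*}
Z_\Pi(u)=\sum_{y\in\Pi,\,y\le u}\frac1{h(y)}-u(n-|\Pi|),\qquad
B_k(\Pi)=c_1\int_0^\infty|Z_\Pi(u)|\,|f'(u+k)|\,du,\\
v_k(y)=\frac{f(y+k)}{f(y+3)}+c_1\bar F(k),\qquad r_k=\frac{c_1}{(k-3)d_k},\\
e_k(\Pi,Y,g)=\frac4{c_0n}\Big[B_k(\Pi)+c_1\bar F(k)+\sum_{y\in Y}v_k(y)+r_k\big(1+2|Y|+2g\big)\Big].
\end{gather*}
The function $|Z_\Pi|$ is piecewise affine with $O(n)$ pieces. So $B_k$ is obtained from $O(n)$ values of $f$ and $F$ by integration by parts.

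For a path $\omega$, let $Y(\omega)$ be the set of points added by shared customers. Let $g_k(\omega)$ be the number of points added by private customers of bins $5,\dots,k$. Put
\[
\varepsilon_i(\omega)=e_{k(i)}\big(\Pi_0,Y(\omega),g_{k(i)}(\omega)\big),\qquad \Lambda(\omega)=\sum_{i=1}^m\varepsilon_i(\omega).
\]

\begin{lemma}\label{lm:ratio}
We have $w_i\le c_1$. On an admissible path, $|\log R_i(\Pi_i)|\le\varepsilon_i(\omega)$.
\end{lemma}

\begin{proof}
Write $k=k(i)$. We have $\kappa_i(y)=-\int_y^\infty\kappa_i'(u)\,du$ and $|\kappa_i|=-\int_0^\infty u\kappa_i'(u)\,du$. Therefore
\[
(n-|\Pi_i|+1)\big(R_i(\Pi_i)-1\big)
=-\int_0^\infty Z_{\Pi_0}(u)\kappa_i'(u)\,du-|\kappa_i|+\sum_{y\in\Pi_i\setminus\Pi_0}\big(w_i(y)+|\kappa_i|\big).
\]
By convexity, $0\le-\kappa_i'(u)\le c_1|f'(u+k)|$ for both types. So the integral is at most $B_k(\Pi_0)$ in absolute value.

If customer $i$ is shared, then $w_i(y)\le f(y+k)/f(y+3)\le1$ and $|\kappa_i|\le c_1\bar F(k)$. Also $\Pi_i\setminus\Pi_0\subset Y(\omega)$.

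If it is private, then $\kappa_i(y)\le|f'(y+k)|/(p_1d_k)$. Convexity gives $f(y+3)\ge(k-3)|f'(y+k)|$. Hence $w_i\le r_k$ and $|\kappa_i|=\int w_ih\le r_k$. Also $|\Pi_i\setminus\Pi_0|\le|Y(\omega)|+g_k(\omega)$.

In both cases the right-hand side is bounded in absolute value by the bracket in $e_k$. Finally, $n-|\Pi_i|+1\ge n/4$, and $|\log R|\le|R-1|/c_0$ for $R\ge c_0$.
\end{proof}

\noindent\textbf{Procedure A (Replace $\Pi$ by $\Pi'$)}
\begin{enumerate}
\item If $n=0$ or $|\Pi|>3n/4$, return $\Pi$. Otherwise toss a fair coin with sides \emph{up} and \emph{down}.
\item If up, set $\Pi_0=\Pi$. Let $y_i$ be the departure time of lost customer $i$ if it is positive, and $\partial$ otherwise. If the path is not admissible, return $\Pi$.
\item If down, set $\Pi_m=\Pi$. For $i=m,\dots,1$, choose $y_i=\partial$ with probability $(1-|\kappa_i|)/R_i(\Pi_i)$, and $y_i=y\in\Pi_i$ with probability $w_i(y)/\{(n-|\Pi_i|+1)R_i(\Pi_i)\}$. Set $\Pi_{i-1}=\Pi_i\setminus\{y_i\}$.
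\item Let $\cP$ be a unit Poisson process on $(0,\infty)$. Mark the interval $(0,\Lambda]$. Split $(\Lambda,2\Lambda]$ into consecutive intervals of lengths $\varepsilon_1,\dots,\varepsilon_m$. In the $i$th, mark an initial segment of length $(\log R_i(\Pi_i))^+$ if up, and $(-\log R_i(\Pi_i))^+$ if down.
\item If $\cP$ has a point in the marked set, return $\Pi$. Otherwise return the other end of the path.
\end{enumerate}

\begin{lemma}\label{lm:inv}
Let $\Pi$ have law $\nu_n$. Suppose the departure times of the lost customers are independent of each other and of $\Pi$, with densities $\kappa_i$ on $(0,\infty)$. Then $\Pi'$ has law $\nu_n$. For every $p$, the cost of Procedure~A has $L^p$ norm at most $K_p(m+(n+1)T)$.
\end{lemma}

\begin{proof}
For nonnegative $\phi$,
\[
E\sum_{y\in\Pi}\phi(\Pi\setminus\{y\},y)=E\Big[(n-|\Pi|)\int\phi(\Pi,y)h(y)\,dy\Big].
\]
Indeed, summing over the members of the pool shows that both sides equal $\frac n2\iint\phi(\Pi,y)h(y)\,dy\,\nu_{n-1}(d\Pi)$. Apply this to $\phi(\Pi,y)w_i(y)/(n-|\Pi|)$. We find that on $\{|\Pi_i|\le n\}$,
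\[
\nu_n(d\Pi_{i-1})\,P^{\rm up}(dy_i)=R_i(\Pi_i)\,\nu_n(d\Pi_i)\,P^{\rm down}(dy_i\mid\Pi_i).
\]
For $y_i=\partial$ this identity is immediate. Using it for $i=1,\dots,m$ in turn, the laws of the two proposed paths satisfy $P^{\rm up}(d\omega)=\prod_iR_i(\Pi_i)\,P^{\rm down}(d\omega)$ on admissible paths.

By Lemma~\ref{lm:ratio}, Step 4 is well defined. The acceptance probabilities are
\[
e^{-\Lambda}\prod_i\min\{1,1/R_i(\Pi_i)\}\quad\text{(up)},\qquad e^{-\Lambda}\prod_i\min\{1,R_i(\Pi_i)\}\quad\text{(down)}.
\]
So accepted upward paths and accepted downward paths have the same sub-probability law. The law of $(\Pi,\Pi')$ is therefore symmetric, and $\Pi'$ has law $\nu_n$.

Step 3 does not require the value of $R_i$. The symbol $\partial$ has weight in $[c_0,1]$ and each point has weight at most $4c_1/n$. So rejection sampling succeeds with probability at least $c_0/(1+3c_1)$ per attempt. Computing all the $\varepsilon_i$ costs $O(m+nT)$.

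In Step 5 we need $R_i(\Pi_i)$, at cost $O(n)$, only if $\cP$ misses $(0,\Lambda]$ and hits the $i$th interval. Given the path, the number of such evaluations has $p$th moment at most $K_pe^{-\Lambda}(1+\Lambda)^p$, which is bounded in $\Lambda$.
\end{proof}

\subsection{The block map and the detection of coalescence}

Each block has its own independent auxiliary randomness: types, spare times, orders, coins, Poisson processes and uniform variables. The same values are used for every initial configuration.

\medskip\noindent\textbf{Algorithm I} (Map a configuration $x$ at time $-T$ to a configuration $\Phi(x)$ at time $0$)
\begin{itemize}
\item[Step 1.] Run the network from $x$ on $(-T,-5]$. An accepted shared customer takes the last unused departure time in the list of its cell. A lost shared customer takes the first unused one. All other customers keep their own.
\item[Step 2.] On each unbounded route, apply Procedure~A with the lost shared and private customers of Step 1, and install $\Pi'$.
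\item[Step 3.] Run the network on $(-5,0]$.
\end{itemize}

\begin{lemma}\label{lm:map}
Given the arrival times, $\Phi(x)$ has the law of the configuration at time $0$ of the network started from $x$. Moreover, $\Phi(x)$ is contained in the multiset union of $x$ and the part of $W(0)$ that arrived during the block.
\end{lemma}

\begin{proof}
Condition also on the types of the early customers and on the membership of the pools. In Step 1, reveal a departure time only when its holder is accepted. Admission decisions depend only on revealed times. Each accepted customer receives a value not seen before, with the conditional law appropriate to its type. So Step 1 has the correct law.

At time $-5$ the values held by lost customers are still unseen. They are therefore independent, with densities \eqref{eq:kappa} on $(0,\infty)$. By Lemma~\ref{lm:inv}, each $\Pi'$ has law $\nu_n$. The sets $\Pi'$ are independent across routes, and independent of the revealed history, the orders, the spare times and the service times of the remaining customers in $(-5,0]$. So Step 3 has the correct law too.

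For the inclusion, Step 1 only permutes departure times. Step 2 either removes points from $\Pi$ or adds times held by lost customers. Spare times give departures no later than $0$.
\end{proof}

We now define a test that does not involve $x$. Let
\[
H_k=\sum_{j}\ \sup_{-k-1<t\le0}\big(U_j(t)-C_j\big)^+ .
\]
For an unbounded route, take the first $H_k$ entries of each list in bin $k$ (the whole list if it is shorter), for all $k\ge5$. Let $Y^*$ be the set of positive values among these entries, and put
\[
\Lambda^*=\sum_{k=5}^{T-1}H_k\,e_k(\Pi,Y^*,H_k).
\]

\begin{definition}
The block is \emph{certified} if the following conditions hold.
\begin{itemize}
\item[(C1)] No customer who arrived by time $-T$ belongs to $W(0)$.
\item[(C2)] $U_j(t)\le C_j$ for all $j$ and all $t\in(-5,0]$.
\item[(C3)] On each unbounded route that has an early customer, $n\ge1$, $|\Pi|+H_{T-1}\le3n/4$, the coin shows up, and $\cP$ has no point in $(0,2\Lambda^*]$.
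\end{itemize}
\end{definition}

\begin{lemma}\label{lm:coal}
If the block is certified, then $\Phi(x)=W(0)$ for every feasible $x\subset W(-T)$.
\end{lemma}

\begin{proof}
The permutations in Step 1 change neither the counts $Q_l(t)$ nor $W(0)$. So we may let the infinite server system use the permuted times. It then contains the network throughout $(-T,-5]$.

We claim that each of the following two groups has at most $H_k$ members:
\begin{itemize}
\item[(a)] the lost customers of bin $k$ whose service time exceeds $1$;
\item[(b)] the lost customers of bins $5,\dots,k$ whose departure time is positive.
\end{itemize}
Charge each member of the group to a station that was full when it arrived. Let $t$ be the arrival time of the last member charged to $j$. At time $t$, the infinite server system contains all members charged to $j$, as well as the $C_j$ customers who fill that station. So at most $U_j(t)-C_j$ members are charged to $j$. Summing over $j$ proves the claim.

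Consider the upward path $\omega$ on a route covered by (C3). By (b), it is admissible and $g_k(\omega)\le H_k$. By (a), at most $H_k$ of its indices belong to bin $k$, and $Y(\omega)\subset Y^*$. Hence $\Lambda(\omega)\le\Lambda^*$, and the path is accepted. Thus $\Pi'$ consists of $\Pi$ and all positive departure times of lost early customers of the route.

Installing $\Pi'$ keeps $|\Pi'|-|\Pi|$ additional pool members present until time $0$. The same number of lost customers of that route are counted by $Q_l$ throughout $[-5,0]$. So (C2) implies that nobody is lost in Step 3. Lost brief customers, and lost customers of bounded routes, would have left before time $0$. Every departure time in $W(0)$ therefore appears in $\Phi(x)$. The reverse inclusion is in Lemma~\ref{lm:map}.
\end{proof}

Let block $i$ be $(-iT,-(i-1)T]$, and let $\Phi_i$ be its map.

\medskip\noindent\textbf{Algorithm II} (Perfect sampling of the network)
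\begin{itemize}
\item[Step 1.] Generate the input by Lemma~\ref{lm:input}. Test blocks $1,2,\dots$ until one is certified, and call its index $\tau$.
\item[Step 2.] Compute $\Phi_1\circ\dots\circ\Phi_{\tau-1}\big(W(-(\tau-1)T)\big)$, reusing all variables already drawn. Return this configuration and the times since the last arrivals.
\end{itemize}

\section{Performance analysis}\label{sec:per}

\subsection{The probability that a block is certified}

We need a bound on the upward fluctuations of a renewal process. Its proof is in Appendix~\ref{app:ren}.

\begin{lemma}\label{lm:ren}
Let $N$ count the points of a renewal process with an arbitrary delay and with interarrival times distributed as $X/s$, where $s\ge1$ and $\lambda=1/EX$. Let $I$ be an interval of length at most $\ell$, where $\ell\ge1$, and put
\[
M(I)=\sup_{(u,t]\subset I}\big(N(u,t]-\lambda s(t-u)\big)^+.
\]
Then $P(N(I)>i)\le e^{-ci}$ for integers $i\ge2\lambda s\ell$, and $\|M(I)\|_p\le K_p\sqrt{s\ell}$ for all $p\ge2$. The constants depend only on $p$ and on upper bounds for $\lambda$ and $EX^2$.
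\end{lemma}

Given the arrivals, $Q_l(t)$ is a sum of independent indicators with mean at most $\sum_{k\ge0}\bar F_l(k)N_l(t-k-1,t-k]$. Lemma~\ref{lm:ren} thus gives
\begin{equation}\label{eq:mom}
\|N_l(t-1,t]\|_p+\|Q_l(t)\|_p\le K_ps .
\end{equation}

\begin{lemma}\label{lm:cert}
Start the infinite server system empty at time $-2T$, and fix arbitrarily the first arrival time of each route after $-2T$. Under the hypotheses of Theorem~\ref{th:up}, the block $(-T,0]$ is certified with probability at least $\epsilon:=e^{-K(1+b^2)}$.
\end{lemma}

\begin{proof}
We slow the arrivals near the end of the block, show that the input is then likely to be favourable, and bound the cost of this change of measure.

\medskip\noindent\emph{Step 1: the change of measure.}
On each route take $x_0$ with $0<G(x_0)<1$. For $\theta\in[0,1]$ let
\[
G^\theta(dx)=\big\{1+\theta\big(I(x>x_0)-P(X>x_0)\big)\big\}\,G(dx).
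\]
This law has second moment at most $2EX^2$ and rate at most $\lambda-c\theta$. Its relative entropy with respect to $G$ is at most $\theta^2$.

Under $\tilde P$, the interarrival times that begin at an arrival in $(-6,0]$ use $G^\theta$, and everything else is unchanged. By Wald's identity, the relative entropy of $\tilde P$ with respect to $P$ is at most $Ks\theta^2$. Lemma~\ref{lm:ren} applies separately before and after time $-6$, uniformly in $\theta$. In particular \eqref{eq:mom} holds under $\tilde P$. We work under $\tilde P$ until Step 5.

\medskip\noindent\emph{Step 2: the infinite server counts.}
Fix a route and a bin $k\ge0$. For $t$ in the bin and $v>0$, splitting $(t-v,t]$ at $-6$ gives
\[
N(t-v,t]\le\lambda sv-c\theta s\,(v\wedge1)\,I(t>-5)+M_{k,v}.
\]
Here $M_{k,v}$ does not depend on $t$, and $\|M_{k,v}\|_p\le K_p\sqrt{s(1+v)}$. The conditional mean of $Q(t)$ given the arrivals is $\int N(t-v,t]\,F(dv)$. By Minkowski's inequality, $\|\int M_{k,v}F(dv)\|_p\le K_p\sqrt s$.

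The deviation of $Q(t)$ from its conditional mean is
\[
\sum_i\big\{I(D_i>t)-\tilde P(D_i>t\mid\text{arrivals})\big\},
\]
where the sum is over all customers arriving by time $-k$; the terms for arrivals after $t$ vanish. Symmetrize with independent random signs and order the $D_i$. The supremum over the bin becomes the maximum modulus of a simple random walk with at most $Q(-k-1)+N(-k-1,-k]$ steps. By the inequalities of Doob and Khintchine and by \eqref{eq:mom}, its $L^p$ norm is at most $K_p\sqrt s$.

Altogether, for $t$ in bin $k$,
\[
Q_l(t)\le s\rho_l-c\theta s\,I(t>-5)+\sqrt s\,\zeta_{l,k},\qquad\|\zeta_{l,k}\|_p\le K_p .
\]
Take $p=2/\eta$. By Markov's inequality there is $K_0$, independent of $\theta$, such that with probability at least $7/8$ we have $\zeta_{l,k}\le K_0(k+1)^\eta$ for all $l$ and $k$.

Now set $\theta=K_1(1+b)/\sqrt s$ with $K_1$ large. Then $\theta\le1$ if $c_*$ is small and $s_0$ is large. On the event just described, \eqref{eq:cap} gives (C2). It also gives, for $5\le k<T$,
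\begin{equation}\label{eq:H}
H_k\le\hat H_k:=\lceil\Theta k^\eta\rceil\quad\text{with }\Theta=K(1+b)\sqrt s,\qquad\text{and}\qquad H_{T-1}\le Jc_*s+Ks^{3/4}.
\end{equation}
The last bound uses $T\le s$ and $\eta\le1/4$.

Condition (C1) fails only if a customer arriving in $(-2T,-T]$ has $V>T$. For large $s$ this has probability at most $\sum_l2\lambda_lsT\bar F_l(T)\le1/16$, by Lemma~\ref{lm:ren} and \eqref{eq:T}.

\medskip\noindent\emph{Step 3: the size of the pool.}
Condition (C3) only concerns unbounded routes whose first arrival occurs by time $-5$. Fix such a route. By Lorden's inequality \cite{Lor}, the mean overshoot of a renewal process over any level is at most $EX^2/(sEX)$. So with probability $1-O(1/s)$ there is an arrival in $(-6,-5]$ and another in $(-3,-5/2]$. Chebyshev's inequality then gives a constant $c_2>0$ such that, with probability $1-O(1/s)$,
\[
n\ge c_2s\qquad\text{and}\qquad|\Pi|\le5n/8 .
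\]
With \eqref{eq:H}, this yields $|\Pi|+H_{T-1}\le3n/4$ for small $c_*$ and large $s_0$.

\medskip\noindent\emph{Step 4: the size of $\Lambda^*$.}
Define $\hat Y$ and $\hat\Lambda$ like $Y^*$ and $\Lambda^*$, with the deterministic $\hat H_k$ in place of $H_k$. Then $\Lambda^*\le\hat\Lambda$ when \eqref{eq:H} holds. In this step, expectations are conditional on the arrivals, the types of the early customers and the membership of the pool, and we assume $n\ge c_2s$. We use $\bar F(y)\le Ky^{-q}$ and, by monotonicity, $f(y)\le Ky^{-q-1}$.

The variable $Z_\Pi(u)$ is a sum of $n$ i.i.d.\ terms. A long member contributes $I(D\le u)/h(D)$ and a short member contributes $-u$. Each term has mean zero. Since $h$ is nonincreasing and $uh(u)\le1$, its variance is
\[
\frac12\int_0^u\frac{dy}{h(y)}+\frac{u^2}2\le\frac u{h(u)}\le\frac u{f(u+k)} .
\]
Integrating by parts,
\[
EB_k(\Pi)\le c_1\sqrt n\int_0^\infty\frac{\sqrt u\,|f'(u+k)|}{\sqrt{f(u+k)}}\,du
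=c_1\sqrt n\int_0^\infty\sqrt{\frac{f(u+k)}u}\,du\le K\sqrt n\,k^{-q/2}.
\]

Bin $i$ supplies at most $d_i\hat H_i\le K\Theta i^{4\eta}$ list entries. Hence $\hat Y$ has intensity at most $K\Theta\sum_{i\ge5}i^{4\eta}f(y+i)$, and $E|\hat Y|\le K\Theta$. Moreover,
\[
\int_0^\infty\frac{f(y+i)f(y+k)}{f(y+3)}\,dy\le\int_0^\infty\sqrt{f(y+i)f(y+k)}\,dy\le\sqrt{\bar F(i)\bar F(k)}\le K(ik)^{-q/2}.
\]
Since $4\eta-q/2<-1$, it follows that $E\sum_{y\in\hat Y}v_k(y)\le K\Theta k^{-q/2}$. Finally $r_k\le Kk^{-1-3\eta}$. Therefore
\[
E\hat\Lambda\le\frac Kn\sum_{k\ge5}\Theta k^\eta\Big[(\sqrt n+\Theta)k^{-q/2}+\Theta k^{-1-2\eta}\Big]\le K(1+b^2).
\]

\medskip\noindent\emph{Step 5: conclusion.}
Let $\mathcal E$ be the event that (C1) and (C2) hold and that, on every route covered by (C3), we have $n\ge1$, $|\Pi|+H_{T-1}\le3n/4$ and $\Lambda^*\le K_2(1+b^2)$. By Steps 2--4 and Markov's inequality, $\tilde P(\mathcal E)\ge1/2$ when $K_2$ and $s_0$ are large.

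The relative entropy of $\tilde P$ with respect to $P$ is at least $\tilde P(\mathcal E)\log(1/P(\mathcal E))-\log2$. By Step 1 it is at most $K(1+b^2)$. Hence $P(\mathcal E)\ge e^{-K(1+b^2)}$.

The coins and Poisson processes are independent of the variables that determine $\mathcal E$ and $\Lambda^*$. Given $\mathcal E$, they satisfy (C3) with probability at least $\big(\tfrac12e^{-2K_2(1+b^2)}\big)^L$.
\end{proof}

\subsection{Termination time and exactness (Proof of Theorem~\ref{th:up})}

\begin{lemma}\label{lm:tail}
For $m\ge1$, we have $P(\tau>2m)\le(1-\epsilon)^{m/2}+Km^{-q/2}$.
\end{lemma}

\begin{proof}
Group the blocks of $(-2mT,0]$ into $m$ consecutive pairs. Call a pair \emph{spoiled} if a customer who arrived by its left end is still in the infinite server system at its midpoint.

Examine the pairs forwards in time. At the left end of each, condition on all earlier customers, their service times, the auxiliary variables of earlier blocks, and the next arrival time of each route. This determines whether the pair is spoiled. If it is not, Lemma~\ref{lm:cert} shows that its second block is certified with conditional probability at least $\epsilon$. So the probability that at least $m/2$ pairs are unspoiled and yet $\tau>2m$ is at most $(1-\epsilon)^{m/2}$.

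It remains to count the spoiled pairs. By \eqref{eq:T}, the probability that some customer arriving by time $-4mT$ is present at time $-2mT$ is at most
\[
\sum_l\lambda_lsE[V^{(l)};V^{(l)}>2mT]\le m^{1-q}\le m^{-q/2}.
\]
By Lemma~\ref{lm:ren}, outside an event of probability $Ke^{-cm}$, each route $l$ has at most $\lceil8\lambda_lsmT\rceil$ arrivals in $(-4mT,0]$.

A customer spoils at most $\xi=(V/T)I(V>T)$ pairs. Consider the $\lceil8\lambda_lsmT\rceil$ most recent customers of each route. Their variables $\xi$ are independent and satisfy $\xi\le\xi^2\le\xi^q$. By \eqref{eq:T}, $\sum E\xi^q\le9m/32$ for large $s$. Rosenthal's inequality gives $E|\sum(\xi-E\xi)|^q\le Km^{q/2}$. Hence $P(\sum\xi>m/2)\le Km^{-q/2}$.
\end{proof}

Since $q>2$, the lemma gives $E\tau\le K/\epsilon\le Ke^{Kb^2}$.

\medskip\noindent\textbf{Exactness.}
Let $\pi$ be the law of the output, and let $P_t$ be the transition kernel of the network. Let $\mu$ be any initial law under which the times since the last arrivals are independent and in equilibrium. Start the network at time $-mT$ with law $\mu$, drawing its remaining service times from their conditional law given these elapsed times. Apply $\Phi_m,\dots,\Phi_1$. By Lemma~\ref{lm:map}, the state at time $0$ has law $\mu P_{mT}$.

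The same lemma shows that, once the initial customers have left, the configuration at each block boundary is contained in $W$. Suppose that the initial remaining service times are at most $mT/2$ and that $\tau\le m/2$. Then Lemma~\ref{lm:coal} applies to block $\tau$, and the state at time $0$ equals the output of Algorithm~II. This event has probability tending to one, so $\mu P_{mT}\to\pi$ in total variation.

The same conclusion holds with $\mu P_t$ in place of $\mu$, which gives $\pi P_t=\pi$ for all $t$. Taking $\mu$ to be a steady state gives uniqueness.

\medskip\noindent\textbf{Cost.}
By stationarity, every block is preceded by a certified one. So the configuration of the stationary network is defined at every block boundary, and it depends only on the input and auxiliary variables of earlier blocks.

Let $\chi_i$ be the total cost of generating the arrivals in $(-2iT,-2(i-1)T]$, testing block $i$, and applying $\Phi_i$ to the stationary configuration. Maintaining $W$ and running the network take $O(1)$ operations per customer involved. Computing $\Lambda^*$ takes a further $O((1+n+|Y^*|)T)$ operations, and $|Y^*|$ is at most the value of $Q_l$ at the end of the block. By \eqref{eq:mom} and Lemma~\ref{lm:inv}, $\|\chi_i\|_p\le K_psT$ for every $p$.

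Choose $p$ with $(1-1/p)q/2>1$. By Lemmas~\ref{lm:input} and~\ref{lm:tail} and H\"older's inequality, the expected cost is at most
\[
KsT+\sum_{i\ge1}E[\chi_i;\tau\ge i]\le KsT\sum_{i\ge1}P(\tau\ge i)^{1-1/p}\le KsT/\epsilon .
\]
This proves Theorem~\ref{th:up}.\qed

\subsection{A bistable network (Proof of Theorem~\ref{th:low})}

The auxiliary notation in this subsection is independent of that used above. The stations are $A$, $M$ and $B$, and the routes are as follows.
\[
\begin{array}{l|ccccc}
\text{route }i&0&1&2&3&4\\\hline
\text{stations}&A,M,B&A,M&M,B&A&B\\
\text{arrival rate}&\lambda_0s&s&s&\Gamma s&\Gamma s\\
\text{service rate }\mu_i&1&1&1&19\Gamma+20&19\Gamma+20
\end{array}
\]
Routes $1$ to $4$ are Poisson, and $\lambda_0=10^{-3}$. An interarrival time of route $0$ is exponential, with rate $\alpha s$ (the \emph{fast} phase) with probability $p$, and with rate $\beta s$ (the \emph{slow} phase) otherwise. We will choose $p$ close to $1$, then $\alpha\ge1$ large, and then $\Gamma\ge10$ large. The rate $\beta$ is fixed by $p/\alpha+(1-p)/\beta=1/\lambda_0$, which implies $\beta\le2(1-p)\lambda_0$.

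Put $\Delta=b\sqrt s/3$ and
\[
C_A=C_B=\lceil s(\rho_0+\rho_1+\rho_3)-2\Delta\rceil,\qquad C_M=\lceil s(\rho_0+\rho_1+\rho_2)-3\Delta\rceil .
\]
Then \eqref{eq:cap} holds. By the choice of $b_0$ and $c$, we may assume that $\Delta$ is large and $\Delta/s$ is small.

The mechanism is this. At $M$, the bursty route $0$ suffers most of the losses, and these relieve $A$ and $B$. At $A$ and $B$, the rapid traffic of routes $3$ and $4$ makes the bursts irrelevant. The losses there fall on routes $1$ and $2$ far more than on route $0$, and these relieve $M$. So either $M$ alone, or $A$ and $B$ together, can remain the bottleneck.

Let $n_i$ be the number of route $i$ customers present, and let $x_i=s\rho_i-n_i$. With the phase, these form a Markov chain with generator $\cA$ and total jump rate at most $Ks$. Up to rounding errors in $[0,1)$, the numbers of free servers are
\begin{equation}\label{eq:free}
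\begin{gathered}
m_A=x_0+x_1+x_3-2\Delta,\qquad m_B=x_0+x_2+x_4-2\Delta,\\ m_M=x_0+x_1+x_2-3\Delta .
\end{gathered}
\end{equation}
Let $rs$, with $r\in\{\alpha,\beta\}$, be the current arrival rate of route $0$. Let $\ell_i$ be the current rate at which route $i$ loses customers. The stationary mean of $r$ is $\lambda_0$, so some function $u$ of the phase, not depending on $s$, satisfies $\cA u=s(r-\lambda_0)$. Put $\tilde x_0=x_0+u$, and $\tilde x_i=x_i$ for $i\ge1$. Then
\begin{equation}\label{eq:gen}
\cA\tilde x_i=-\mu_ix_i+\ell_i .
\end{equation}

\begin{lemma}\label{lm:corr}
For suitable $p,\alpha,\Gamma$ there are functions $\psi_M,\psi_A,\psi_B$, bounded uniformly in $s$ and $b$, with the following properties.
\begin{itemize}
\item[(i)] If $m_A,m_B>0$, then $\cA\psi_M+\ell_1+\ell_2-\ell_0/10\le K$.
\item[(ii)] If $m_M>0$ and all $x_i\ge-\Delta$, then $\cA(\psi_A+\psi_B)+\ell_0-(\ell_1+\ell_2)/10\le K$.
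\end{itemize}
\end{lemma}

\begin{proof}
Each $\psi_j$ will be a phase-dependent multiple of $a^{m_j}$, for some $a<1$. Fix a small $\delta>0$. If $m_j>\delta s$, then $|\cA\psi_j|\le Ksa^{\delta s}\le K$ and station $j$ causes no losses. So we only need to treat $m_j\le\delta s$.

(i) Write $m=m_M$. Put $a=2/(2+\lambda_0/2)$ and $\kappa=1/(1-a)$. Let $\psi_M=\kappa a^m$ in the slow phase and $\psi_M=-\kappa a^m$ in the fast phase. Choose $p$ so that $2p-1>a$ and $2(1-p)\kappa<1/10$.

Departures from $M$ occur at rate $sd=C_M-m$, where $2/a\le d\le3$. These departures and the arrivals of routes $1$ and $2$ contribute to $\cA(\kappa a^m)/s$ the amount
\[
(2/a-d)a^m\in[-3a^m,0]\quad\text{if }m\ge1,\qquad -d\in[-3,-2]\quad\text{if }m=0.
\]
Also $\ell_1+\ell_2=2sI(m=0)$ and $\ell_0=rsI(m=0)$. After a route $0$ arrival, the mean value of $\psi_M$ is $-(2p-1)\kappa a^{(m-1)^+}<0$. In the slow phase such an arrival thus lowers $\psi_M$ on average, and (i) follows.

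In the fast phase, the route $0$ arrivals and the term $-\ell_0/10$ together contribute
\[
\alpha s\kappa a^{m-1}\{a-(2p-1)\}\quad\text{if }m\ge1,\qquad\alpha s\{2(1-p)\kappa-1/10\}\quad\text{if }m=0.
\]
This is at most $-c'\alpha sa^m$, with $c'>0$ independent of $\alpha$. The other terms total at most $5sa^m$. So (i) holds for large $\alpha$, whatever the value of $\Gamma$.

(ii) Here $\ell_1=sI(m_A=0)$, $\ell_2=sI(m_B=0)$ and $\ell_0\le r(\ell_1+\ell_2)$. Write $m=m_A$. By symmetry, it suffices to obtain
\begin{equation}\label{eq:psiA}
\cA\psi_A/s+(r-1/10)\,I(m=0)\le0 .
\end{equation}
Put $\sigma=(1-p)\alpha$, $\gamma=\sqrt{\sigma/(2\Gamma)}$ and $g(m)=(1-\gamma)^m/(\Gamma\gamma)$. Let $\psi_A=2\alpha g(m)$ in the fast phase and $\psi_A=-g(m)/40$ in the slow phase. Below, $o(1)$ refers to $\Gamma\to\infty$ with $p$ and $\alpha$ fixed. Note that $g(0)=o(1)$.

By \eqref{eq:free}, $|x_3|\le\delta s+4\Delta$. Take $\delta$ and $\Delta/s$ small in terms of $\Gamma$. Then departures from $A$ occur at rate $sd$ with $|d-\Gamma|\le4$. These departures and the arrivals of routes $1$ and $3$ contribute to $\cA g/s$ the amount
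\[
\gamma\Big(\frac{\Gamma+1}{1-\gamma}-d\Big)g(m)=\Big(\frac\sigma2+o(1)\Big)g(m)\quad\text{if }m\ge1,\qquad-\frac d\Gamma=-1+o(1)\quad\text{if }m=0 .
\]
A route $0$ arrival multiplies $g$ by $1+o(1)$ and redraws the phase. The left side of \eqref{eq:psiA} is therefore
\[
\begin{array}{l|ll}
&m\ge1&m=0\\\hline
\text{fast}&g(m)\{\alpha\sigma-\sigma(2\alpha+\frac1{40})+o(1)\}&-2\alpha+\alpha-\frac1{10}+o(1)\\[3pt]
\text{slow}&g(m)\{-\frac{\sigma}{80}+\beta p(2\alpha+\frac1{40})+o(1)\}&\frac1{40}+\beta-\frac1{10}+o(1).
\end{array}
\]
We have $\beta\le2\lambda_0$ and $\beta(2\alpha+1/40)\le6\lambda_0\sigma<\sigma/80$. So all four entries are negative for large $\Gamma$.
\end{proof}

\noindent\textbf{Two trapping regions.}
Define $h_i=-\tilde x_i$ for $0\le i\le4$, and
\begin{align*}
h_5&=x_1+x_2-\tilde x_0/10+\psi_M, & h_6&=\tilde x_0-(x_1+x_2)/10+\psi_A+\psi_B,\\
h_7&=1.9\Delta-(\tilde x_0+x_1-x_3/\Gamma), & h_8&=1.9\Delta-(\tilde x_0+x_2-x_4/\Gamma).
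\end{align*}
Let $\cD$ be the set of feasible states where $h_0,\dots,h_5\le\Delta/10$. Let $\cD'$ be the set of feasible states where $h_0,\dots,h_4,h_6,h_7,h_8\le\Delta/10$. Write $z=x_1+x_2$.

On $\cD$ we have $z\le x_0/10+\Delta/10+K$. Feasibility gives $x_0+z\ge3\Delta-1$, so $x_0\ge2.6\Delta$. By \eqref{eq:free}, $m_A,m_B\ge0.4\Delta>0$.

On $\cD'$, both $x_0+x_1$ and $x_0+x_2$ are at least $1.79\Delta-K$, and $z-10x_0\ge-\Delta-K$. Hence
\[
12(x_0+z)=11(2x_0+z)+(z-10x_0)\ge38.38\Delta-K>36\Delta,
\]
and so $m_M>0$.

No occupancy vector occurs in both regions. Indeed, the two inequalities relating $z$ and $x_0$ would force $x_0\le\Delta/9+K$, whereas $x_0\ge2.6\Delta$ on $\cD$.

On each region, every function $h$ used to define it satisfies
\begin{equation}\label{eq:drift}
\cA h\le-c_hh+K\qquad\text{for a constant }c_h\ge1 .
\end{equation}
For $h_0,\dots,h_4$ this follows from \eqref{eq:gen}. For $h_5$ and $h_6$ it follows from \eqref{eq:gen} and Lemma~\ref{lm:corr}, whose hypotheses we have just checked. For $h_7$, use $\ell_3/\Gamma\le\ell_1$ and $x_0+x_1+x_3\ge2\Delta-1$ to get
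\[
-\cA h_7\ge19(x_0+x_1+x_3)-20(x_0+x_1-x_3/\Gamma)\ge20h_7-K .
\]
The function $h_8$ is treated in the same way.

\medskip\noindent\textbf{Exit times.}
Each $h$ has jumps bounded by $K$. With $\theta=c'\Delta/s$ for a small $c'>0$, \eqref{eq:drift} gives
\[
\cA e^{\theta h}\le\theta e^{\theta h}(-c_hh+K+K\theta s)\le\theta e^{\theta h}(-c_hh+\Delta/20)\le(K+\theta\Delta)e^{\theta\Delta/20}
\]
on the region. Start from a state where all the functions defining the region are at most $\Delta/20$. Apply Dynkin's formula to the sum of the $e^{\theta h}$, stopped on leaving the region. Since $\theta\Delta=c'b^2/9$,
\begin{equation}\label{eq:exit}
P(\text{exit by time }t)\le8\{1+t(K+\theta\Delta)\}e^{-\theta\Delta/20}\le K(1+t)e^{-c''b^2}
\end{equation}
for a constant $c''>0$.

\medskip\noindent\textbf{Initial configurations.}
Let $(y_0,\dots,y_4)$ be $(3\Delta,0,0,0,0)$ for $\cD$, and $(0,2\Delta,2\Delta,0,0)$ for $\cD'$. On route $i$, keep the $\min\{Q_i(0),\lfloor s\rho_i-y_i\rfloor\}$ most recently arrived customers of $W(0)$. Both selections are feasible. Neither looks at remaining service times, so these are independent exponentials.

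Each $Q_i(0)$ has mean $s\rho_i$. Its variance is at most $Ks$, because $\mathrm{Var}\,N_i(-v,0]\le Ksv$ for Poisson and hyperexponential streams. So with probability at least $1-K/b^2$ we have $0\le x_i-y_i\le\Delta/100$ for all $i$. In that case all the functions defining the corresponding region are at most $\Delta/20$, in either phase.

Take $c\le c''/2$ and $b_0$ large. By \eqref{eq:exit}, each of the two networks stays in its own region until time $e^{cb^2}$ with probability at least $3/4$. The regions have no occupancy vector in common, and Theorem~\ref{th:low} follows.\qed

\appendix

\section{Proof of Proposition~\ref{prop:old}}\label{app:old}

Put $t_0=\exp(1.1\sqrt{\log s})$ and $t_1=\exp(1.3\sqrt{\log s})$. The log-normal tail gives
\[
sE[V;V>t_0]=s^{0.395+o(1)},\qquad sE(V-t_1-1)^+=s^{0.155+o(1)} .
\]
At each multiple of $t_0$, count the customers present whose service time is at most $t_0$. These counts are independent Poisson variables with mean $sEV-o(\sqrt s)$. Each exceeds $C$ with probability at least some $c=c(\beta)>0$.

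At each integer time, some customer has remaining service time larger than $t_1+1$, except with probability at most $\exp(-s^{0.15})$. If this holds at all integers in $[-t-1,0]$, then $T_{\rm wait}<t$ requires a subinterval of $[-t,0]$ of length $t_1$ on which the population never exceeds $C$. Hence
\[
P(T_{\rm wait}<t)\le(t+2)\big\{\exp(-s^{0.15})+(1-c)^{t_1/t_0-1}\big\}.
\]
The ratio $t_1/t_0=\exp(0.2\sqrt{\log s})$ grows faster than $\log s$. So the right side tends to zero when $t$ is any fixed power of $s$.\qed

\section{Proof of Lemma~\ref{lm:ren}}\label{app:ren}

Let $X_1/s,X_2/s,\dots$ be the interarrival times that follow the first arrival in or after $I$, and let $S_i=\sum_{r\le i}(1-\lambda X_r)$. For $\theta\ge0$,
\[
Ee^{\theta(1-\lambda X)}\le e^\theta\big(1-\theta+\theta^2\lambda^2EX^2/2\big)\le e^{K\theta^2}.
\]
Hence $P(S_i\ge x)\le e^{-cx^2/i}$ for $x\ge0$. If $N(I)>i\ge2\lambda s\ell$, then $S_i\ge i-\lambda s\ell\ge i/2$. This proves the first claim.

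Let $i_0=\lceil2\lambda s\ell\rceil$ and $S_i^*=S_i-\min_{0\le r\le i}S_r$. On $\{N(I)\le i_0\}$ we have $M(I)\le1+\max_{i\le i_0}S^*_i$. The process $S^*$ is a nonnegative submartingale, and $S^*_{i_0}$ has the law of $\max_{0\le i\le i_0}S_i$. Two applications of Doob's inequality give
\[
\Big\|\max_{i\le i_0}S^*_i\Big\|_p\le K_p\|S_{i_0}^+\|_p\le K_p\sqrt{i_0}.
\]
On $\{N(I)>i_0\}$, use $M(I)\le N(I)$ and the first claim.\qed

\end{document}
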